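\documentclass[onecolumn,11pt,draftclsnofoot]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimum energy of memcapacitive neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least energy that a neuron needs to sum its inputs through
memcapacitive synapses in the presence of thermal noise. For relative precision
$\eps$, read time $t_r$ and synaptic $RC$ time $\tau\ll t_r$, it is
asymptotically $kT[2\pi^2(\tau/\eps t_r)^2+\ln(1/\eps)]$. The lower bound covers
nonlinear and feedback circuits, and an integrator made of ideal elements attains
it. The first term falls as $t_r^{-2}$, whereas adiabatic circuits limited by
$kT/C$ noise give $t_r^{-1}$. Memristive synapses need $2kT/\eps^2$ at any speed.
The advantage of memcapacitive synapses, first estimated as a factor of two, is
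therefore $(t_r/\pi\tau)^2$, up to a ceiling that is exponential in the number of
bits of precision.
\end{abstract}

\IEEEPARstart{M}{emcapacitive} systems \cite{diventra09} were proposed as
synapses by Pershin and Di Ventra \cite{pershin14}, who estimated that they
deliver a given charge to an integrate-and-fire neuron for half the energy needed
by memristive synapses. Capacitive networks have since been built
\cite{wang18,demasius21}, and in recent designs adiabatic charging \cite{athas94}
saves more than 90\% of the switching energy \cite{maheshwari22,massarotto24}.
Any such energy can be reduced by lowering the voltage, so synapses have to be
compared at equal precision, as in Ref.~\cite{demasius21}. The limit usually
adopted for capacitors is the $kT/C$ noise: a swing $V$ on a total capacitance
$C_\Sigma$ is resolved with a relative error $\eps$ given by
$\eps^2=kT/(C_\Sigma V^2)$, where $kT$ is the thermal energy. Adiabatic charging
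in a time $t_r$, with $RC$ time $\tau$, dissipates $(\tau/t_r)C_\Sigma V^2$.
Together these facts set the benchmark
\begin{equation}
U_{\rm ad}=\frac{kT}{\eps^2}\,\frac{\tau}{t_r}. \label{Uad}
\end{equation}
Recent energy--time--accuracy bounds for thermodynamic computers also scale as
the inverse time \cite{rolandi26}. It is known that $kT/C$ noise can be evaded
with amplifiers \cite{kapusta14}, which consume energy of their own. To our
knowledge, the least energy at which capacitive weights can be read has not been
found. Here we find it, with its leading constant, and show that it lies below
(\ref{Uad}) by an unbounded factor.

Below its switching threshold, a memcapacitive synapse keeps its internal state.
We model it as a linear capacitance $C_i$, which is the weight, in series with a
fixed resistance $R_i$. Its charge obeys
\begin{equation}
R_i\,dq_i=\left(v_i-q_i/C_i\right)dt+\sqrt{2kTR_i}\,dW_i ,
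\qquad i=1,\dots,N, \label{syn}
\end{equation}
where $v_i$ is the terminal voltage and the independent Wiener processes $W_i$
describe Johnson noise. We write $\tau_i=R_iC_i$, $C_\Sigma=\sum_iC_i$ and
$\tau=\sum_iC_i\tau_i/C_\Sigma$. A memristive synapse obeys (\ref{syn}) without
the term $q_i/C_i$, and its weight is $1/R_i$.

The synapses are read by an arbitrary classical circuit at temperature $T$, which
may contain diodes, transistors, inductors, feedback and time-dependent elements.
We describe it, as is standard \cite{seifert12,freitas21}, by a Markov state
$\zeta$ whose own dynamics satisfies local detailed balance and has its own
independent noise. The circuit meets the synapses only at their terminals: it sets
the voltages $v_i(\zeta,t)$, and a charge $dq_i$ displaces $\zeta$ by
$e_i(t)\,dq_i$ for some vector $e_i(t)$. Neither its dynamics nor its initial
distribution depends on the weights. At $t=0$ the synapses are at rest, so the
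$q_i$ are centered Gaussians of variance $kTC_i$, independent of each other and
of $\zeta$. We assume smooth densities and enough integrability to differentiate
under averages.

In one operation the circuit produces an output $Y=Y(\zeta(t_r))$, after which
the whole system returns to its initial distribution. The energy $U$ is the mean
work supplied by all sources and controls during this cycle. Let $\sigma$ be the
standard deviation of $Y$, and define
\begin{equation}
a_i=\frac{\partial\av{Y}}{\partial\ln C_i},\qquad
\eps=\frac{\sigma}{\sum_i|a_i|}, \label{prec}
\end{equation}
with $1/R_i$ in place of $C_i$ for memristive synapses. Let $s_i=1$ for an active
excitatory input and $s_i=-1$ for an active inhibitory one. Silent synapses are
disconnected and are not counted in $N$. We say that the circuit computes the
weighted sum if $a_i=(1+o(1))\gamma s_iC_i$ with a gain $\gamma>0$ that does not
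depend on the weights. Then $\eps$ is the output noise as a fraction of full
scale.

Our result gives the least energy $U_C$ of such a circuit for a given set of
memcapacitive synapses. {\it (i) If all $\tau_i$ equal $\tau$, then for every
fixed $t_r>0$, as $\eps\to0$,
\begin{equation}
U_C=(1+o(1))\,\frac{2kT}{\eps^2}\,(\omega\tau)^2, \label{main1}
\end{equation}
where $\omega$ is the smallest positive root of
\begin{equation}
\tan\omega t_r=-2\omega\tau . \label{omega}
\end{equation}
(ii) For arbitrary $\tau_i$, as $\eps\to0$ and $t_r\to\infty$ at any relative
rate,
\begin{equation}
U_C=(1+o(1))\,kT\left[\frac{2\pi^2}{\eps^2}\left(\frac{\tau}{t_r}\right)^2
+\ln\frac1\eps\right]. \label{main2}
\end{equation}}
The logarithm is a Landauer cost \cite{landauer61}. As always for such a cost,
it is necessary when the output is erased rather than uncomputed, and when $U$ is
averaged over a range of weights. Both conventions are part of (ii) and are
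specified below. The first term needs neither of them.

We begin with a network that attains these values. As in Ref.~\cite{pershin14},
the input neurons apply pulses $s_iV(t)$, and the synaptic currents are collected
on an integrating capacitor $C$ with a reset switch. We make two changes. First,
the diodes are replaced by one lossless two-port between the common node of the
synapses and $C$. This is an ideal transformer with a variable ratio $g(t)$, the
usual averaged model of a switching converter \cite{middlebrook76}. If $Q$ is the
charge on $C$, then
\begin{equation}
dQ=g(t)\sum_i dq_i,\qquad v_i=s_iV(t)-g(t)\,Q/C . \label{net}
\end{equation}
The powers at the two ports are equal, so this element does no work. Second, $C$
can be varied between a small value $C_-$ and a large value $C_+$. Time-varying
lossless elements have been used before in the thermodynamics of circuits and of
measurement \cite{delvenne14,sandberg14}.

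At rest, $g=V=0$, $C=C_-$ and the reset switch is closed. A cycle starts by
opening the switch and raising $C$ to $C_+$. The waveforms $V$ and $g$ are applied
for $0<t<t_r$. Then $g$ is set to zero, which freezes the output $Y=Q(t_r)$.
Finally $V$ is ramped back to zero, the switch is closed, and $C$ is lowered
isothermally to $C_-$.

Consider first case (i), and neglect for the moment both $Q(0)$ and the load
voltage $gQ/C_+$. Introduce the inner product
\begin{equation}
[y,z]=\int_0^{t_r}yz\,dt+2\tau\,y(0)z(0), \label{ip}
\end{equation}
and let $f(t)=\cos\omega(t_r-t)$ and $t_e=[f,f]$. By (\ref{omega}),
\begin{equation}
\ddot f=-\omega^2f,\qquad \dot f(t_r)=0,\qquad \dot f(0)=-2\tau\omega^2f(0).
\label{SL}
\end{equation}
Integration by parts then gives $[f,1]=0$ and
$\int_0^{t_r}\dot f^2dt=\omega^2t_e$. We choose
\begin{equation}
V=V_0\left(f-f(0)+\tau\dot f\right),\qquad
g=\sin\omega(t_r-t)+\omega\tau f . \label{wave}
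\end{equation}
Since $\sin\omega t_r=-2\omega\tau f(0)$, another integration by parts shows that
for any $y(t)$
\begin{equation}
\int_0^{t_r}g\,dy=\omega\int_0^{t_r}f\,(\tau\,dy+y\,dt)+2\omega\tau f(0)y(0).
\label{parts}
\end{equation}
The mean charge is $\av{q_i}=s_iC_iV_0(f-f(0))$. Its derivative
$y=\partial\av{q_i}/\partial\ln C_i$ obeys $\tau\dot y+y=\av{q_i}$ with $y(0)=0$.
The fluctuation $y=q_i-\av{q_i}$ obeys $\tau\,dy+y\,dt=\sqrt{2kTC_i\tau}\,dW_i$
with $\av{y(0)^2}=kTC_i$. Inserting these two functions into (\ref{parts}), and
evaluating the Joule heat $J=\sum_iR_i\int_0^{t_r}(d\av{q_i}/dt)^2dt$, we obtain
\begin{equation}
a_i=s_iC_iV_0\,\omega t_e,\qquad
\sigma^2=2kT\tau C_\Sigma\,\omega^2t_e,\qquad
J=\tau C_\Sigma V_0^2\,\omega^2t_e . \label{three}
\end{equation}
Hence $J\eps^2=2kT(\omega\tau)^2$ exactly.

In case (ii) we use the waveforms that (\ref{wave}) gives for zero $RC$ time,
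\begin{equation}
V=V_0(1-\cos\omega t),\qquad g=\sin\omega t,\qquad \omega=\pi/t_r .
\label{wave2}
\end{equation}
Now $f=-\cos\omega t$, $t_e=t_r/2$ and $\int g\,dy=\omega\int fy\,dt$. With
$h_i(t)=e^{-t/\tau_i}/\tau_i$, the mean charge is $s_iC_i\,h_i*V$, and its
derivative with respect to $\ln C_i$ is $s_iC_i\,h_i*h_i*V$. Convolution with
$h_i$ is a contraction in $L^2$, so the expression for $J$ in (\ref{three}) is an
upper bound. So is the expression for $\sigma^2$, because the spectral density of
$q_i$ never exceeds $2kTC_i\tau_i$. Finally, $V-h_i*V=\tau_ih_i*\dot V$ implies
$\|V-h_i*h_i*V\|_2\le2\tau_i\|\dot V\|_2$. The expression for $a_i$ therefore holds
with a relative error of at most $2\omega\tau_i$, which is a static rescaling of
the weights. It follows that $J\eps^2\le(1+o(1))\,2kT(\pi\tau/t_r)^2$.

The gain over (\ref{Uad}) has a simple origin. By Nyquist's theorem, the variance
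of $\int g\,dq_i$ is $2kT$ times the heat that a voltage of waveform $g(t)$ would
dissipate in the synapse. A switch makes $g$ a unit step, for which this heat is
$C_i/2$, and the result is the $kT/C$ noise. A smooth $g$ is itself adiabatic.
The factor $\tau/t_r$ is thus gained twice, once in the heat and once in the noise.

We now restore the neglected terms and count the work of the whole cycle. Let
$\sigma_0$ and $A$ be the values of $\sigma$ and $\sum_i|a_i|$ given by the
formulas (\ref{three}). Fix $V_0$ by $\sigma_0/A=\eps$, and set
\begin{equation}
L=\ln(1/\eps),\qquad C_-=\frac{\sigma_0^2}{LkT},\qquad C_+=\frac{LA^2}{kT}.
\label{caps}
\end{equation}
We may assume $t_r\le\tau/\eps$. Otherwise the circuit can finish at the time
$\tau/\eps$, with $J\le2\pi^2kT=o(LkT)$, and hold its output. As $f(0)<0$,
\begin{equation}
\omega^2t_e=\int_0^{t_r}\dot f^2dt\ge\frac{(1-f(0))^2}{t_r}\ge\frac1{t_r}.
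\label{cs}
\end{equation}
Therefore $kTC_\Sigma\le\sigma_0^2/\eps$ and $\eta=C_\Sigma/C_+\le\eps/L$.

The load changes $q_i$ by $\delta q_i=-(C_i/C_+)\,h_i*(gQ)$. If $Q^0(t)$ denotes
the unloaded solution, including the initial charge, then
\begin{equation}
Q=Q^0-\mathcal{K}Q,\qquad
\mathcal{K}Q(t)=\sum_i\frac{C_i}{C_+}\int_0^tg\,d\big(h_i*(gQ)\big).
\label{load}
\end{equation}
Both $g$ and its total variation are $O(1)$, and $A$ is of the order of
$C_\Sigma V_0$. Take as norm the largest root-mean-square value on $[0,t_r]$.
Integration by parts gives $\|\mathcal{K}\|=O(\eta)$ and
$\|\partial\mathcal{K}/\partial\ln C_i\|=O(C_i/C_+)$. It also shows that $Q^0(t)$
has a mean $O(A)$, a standard deviation $O(\sqrt{kTC_\Sigma})$ and a sensitivity
$\partial\av{Q^0}/\partial\ln C_i=O(C_iV_0)$. By the Neumann series for
(\ref{load}), the load changes $a_i$ by $O(\eta C_iV_0)$ and $\sigma$ by
$O(\eta\sqrt{kTC_\Sigma})=O(\sqrt\eps\,\sigma_0)$. The initial charge adds
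$kTC_-=\sigma_0^2/L$ to the variance. The actual precision is thus $(1+o(1))\eps$
or better.

Without the load, the work of the pulse sources equals the Joule heat of the mean
currents. If $V$ returns to zero linearly in a time $Lt_r$, this heat is at most
$1+1/L$ times the value of $J$ in (\ref{three}), by (\ref{cs}) and the contraction
property. The load adds $-\sum_is_i\int\av{\delta q_i}\,dV=O(A^2/C_+)=O(kT/L)$.
Raising $C$ at fixed charge takes negative work. Lowering it slowly with the switch
closed takes $(kT/2)\ln(C_+/C_-)=kT\ln(L/\eps)$. In total,
\begin{equation}
U\le(1+o(1))\frac{2kT}{\eps^2}(\omega\tau)^2+kT\ln\frac{L}{\eps}+o(kT).
\label{upper}
\end{equation}
This proves the upper bounds in (\ref{main1}) and (\ref{main2}), with error terms
that do not grow with $N$. If the return ramp lasts only $t_r$, the first term at
most doubles, so the $t_r^{-2}$ law does not rely on a slow discharge.

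We turn to the lower bounds, for the general circuit introduced above. Let
$\rho(q,\zeta,t)$ be the joint density and
$\partial_i=\partial/\partial q_i+e_i\cdot\nabla_\zeta$. For memristive synapses
$q$ is omitted from the state. Synapse $i$ contributes $-\partial_i(\nu_i\rho)$ to
$\partial\rho/\partial t$, where
\begin{equation}
\nu_i=\frac{1}{R_i}\left(v_i-\frac{q_i}{C_i}-kT\,\partial_i\ln\rho\right)
\label{nu}
\end{equation}
is the local mean current. This synapse releases heat at the rate
$\av{(v_i-q_i/C_i)\nu_i}$ and changes the entropy of $\rho$ at the rate
$-k\av{\nu_i\partial_i\ln\rho}$. It therefore produces entropy at the rate
$R_i\av{\nu_i^2}/T$. Every other element produces a nonnegative amount, and over
a cycle $U$ is $T$ times the total \cite{seifert12,horowitz14}. Hence
\begin{equation}
U\ge D=\sum_iD_i,\qquad D_i=R_i\int_0^{t_r}\av{\nu_i^2}\,dt . \label{second}
\end{equation}

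To relate $D$ to the precision we use Girsanov's formula, as in the
fluctuation--response inequality \cite{dechant20}. Suppose that a small voltage
$\alpha\phi_i(t)$, which may depend on the past, is added to $v_i$ in (\ref{syn}).
To first order it changes $\av Y$ by $\alpha\av{YS_i}$, where
$S_i=(2kTR_i)^{-1/2}\int_0^{t_r}\phi_i\,dW_i$. The $S_i$ are centered and mutually
orthogonal. Write $\|S\|^2=\av{S^2}$. Whenever $a_i=\av{YS_i}$ with such variables,
Bessel's inequality gives $\sum_ia_i^2/\|S_i\|^2\le\sigma^2$. By the
Cauchy--Schwarz inequality, for all $\lambda_i\ge0$,
\begin{equation}
\sum_i\lambda_i|a_i|\le\sigma\Big(\sum_i\lambda_i^2\|S_i\|^2\Big)^{1/2}.
\label{CR}
\end{equation}

For a memristive synapse, raising $1/R_i$ by a fraction $\alpha$ multiplies
$\nu_i$ by $1+\alpha$. To first order this acts on $\rho$ like the voltage
$\alpha R_i\nu_i$. Thus $\|S_i\|^2=D_i/2kT$, and (\ref{CR}) with $\lambda_i=1$
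gives, for any read time,
\begin{equation}
U_R\ge 2kT/\eps^2 . \label{UR}
\end{equation}
This is a circuit form of the known response uncertainty relation
\cite{ptaszynski24,chun26}, and we include it only for comparison. The integrator
above attains it asymptotically with $g=1$ and constant $V$. Indeed, with
$G=\sum_i1/R_i$, the unloaded values are $A=GVt_r$, $\sigma_0^2=2kTGt_r$ and
$J=GV^2t_r$, while the load parameter $Gt_r/C_+=\eps^2/2L$ vanishes.

For memcapacitive synapses we proceed in three steps, dropping the index $i$ from
all quantities, including $C_i$ and $\tau_i$. The first step eliminates the
initial charge, which the circuit does not know. The circuit responds only to the
transferred charge $p(t)=q(t)-q(0)$, which obeys
\begin{equation}
R\,dp=(v-p/C)\,dt+d\xi,\qquad \xi(t)=-\frac{q(0)}{C}\,t+\sqrt{2kTR}\,W(t).
\label{p}
\end{equation}
The Gaussian process $\xi$ has covariance $(kT/C)\,t\,(t'+2\tau)$ for $t\le t'$.
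The process $\sqrt{2kTR}\,(t+2\tau)\int_0^tdB(u)/(u+2\tau)$, with $B$ a Wiener
process, has the same covariance. We can therefore write (\ref{p}) in the
innovations form \cite{kailath68}
\begin{equation}
R\,dp=\Big(v-\frac pC+\frac{\xi}{t+2\tau}\Big)dt+\sqrt{2kTR}\,dB,\qquad
\xi=Rp-\int_0^t\Big(v-\frac pC\Big)du . \label{innov}
\end{equation}
The processes $B$ of different synapses are independent of each other and of the
noise in the circuit. Now $p(0)=0$, and the weight enters only the drift. We
differentiate the drift with respect to $\ln C$, at fixed $R$ and fixed history of
$p$ and $v$. This gives $a=\av{YS}$ with $S=(2kTR)^{-1/2}\int_0^{t_r}\phi\,dB$ and
\begin{equation}
\phi=\frac bC-\frac{2\tau\,\xi}{(t+2\tau)^2},\qquad
b(t)=p(t)-\frac{\int_0^tp\,du}{t+2\tau}=\int_0^t\frac{u+2\tau}{t+2\tau}\,dp(u).
\label{phi}
\end{equation}
The part of $S$ that comes from the second term of $\phi$ has squared norm at most
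$2\tau\int_0^\infty t\,(t+2\tau)^{-3}dt=1/2$. Consequently
\begin{equation}
\|S\|\le\frac{1}{C\sqrt{2kTR}}\Big(\int_0^{t_r}\av{b^2}\,dt\Big)^{1/2}
+\frac1{\sqrt2}. \label{S1}
\end{equation}

The second step bounds the linear map $p\mapsto b$. For any function $p$ with
$p(0)=0$ and square-integrable derivative, we claim that
\begin{equation}
\int_0^{t_r}b^2dt\le\frac1{\omega^2}\int_0^{t_r}\dot p^2dt , \label{hardy}
\end{equation}
where $\omega$ is given by (\ref{omega}). To see this, put $m=p-b$. Then
$(t+2\tau)\dot m=b$, so the derivative of $(t+2\tau)m^2$ is $m^2+2mb=p^2-b^2$. For
$z(t)=p(t)-m(t_r)$ it follows that
\begin{equation}
[z,1]=0,\qquad
\int_0^{t_r}b^2dt=\int_0^{t_r}p^2dt-(t_r+2\tau)\,m(t_r)^2=[z,z].
\end{equation}
The Euler--Lagrange problem for the quotient $\int_0^{t_r}\dot z^2dt/[z,z]$ is
(\ref{SL}). Its eigenvalues are zero, with a constant eigenfunction, and the
squares of the positive roots of (\ref{omega}). Since $z$ is orthogonal to the
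constants, Rayleigh's principle gives (\ref{hardy}). Equality holds for
$p\propto f-f(0)$, which explains the choice (\ref{wave}). Eigenvalue problems of
this kind are familiar from the design of deterministic test signals
\cite{mehra74}.

The third step applies (\ref{hardy}) to the actual charge, which is not
differentiable and may be under feedback. By (\ref{syn}) and (\ref{nu}), the drift
of $q$ is $\nu+(kT/R)\,\partial\ln\rho$. By the time-reversal formula for
diffusions \cite{anderson82}, $q$ also obeys a backward equation, with drift
$\nu-(kT/R)\,\partial\ln\rho$ and a backward Wiener process $\bar W$. No other
element contributes to this drift, because the reversed generator is a sum over
elements and only $R$ moves $q$. Averaging the two equations, in the manner of
Lyons and Zheng \cite{lyons88}, we get
\begin{equation}
dp=\nu\,dt+\sqrt{\frac{2kT}{R}}\;\frac{dW+d\bar W}{2}. \label{LZ}
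\end{equation}
Insert this into the last expression for $b$ in (\ref{phi}). The part driven by
$\nu$ obeys (\ref{hardy}) for every realization. The kernel is deterministic and
at most one, so each of the two Wiener integrals has norm at most $\sqrt t$. The
noise part of $b(t)$ therefore has norm at most $\sqrt{2kTt/R}$, whatever the
correlation between $W$ and $\bar W$. By the triangle inequality,
\begin{equation}
\Big(\int_0^{t_r}\av{b^2}\,dt\Big)^{1/2}\le
\frac1\omega\sqrt{\frac DR}+t_r\sqrt{\frac{kT}{R}}. \label{bb}
\end{equation}

We now restore the index and let $\omega_i<\pi/t_r$ be the root (\ref{omega}) for
$\tau_i$. Equations (\ref{S1}) and (\ref{bb}) give
$\sqrt2\,\omega_i\tau_i\|S_i\|\le\sqrt{D_i/kT}+\omega_i(t_r+\tau_i)$. We use this
in (\ref{CR}) with $\lambda_i=\sqrt2\,\omega_i\tau_i$ and apply Minkowski's
inequality. The result holds for every circuit, precision and read time:
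\begin{equation}
\sqrt{\frac{D}{kT}}\ge\frac{\sqrt2}{\sigma}\sum_i\omega_i\tau_i|a_i|
-\pi\sqrt N\Big(1+\frac{\max_i\tau_i}{t_r}\Big). \label{lower}
\end{equation}
For equal $\tau_i$ the first term is $\sqrt2\,\omega\tau/\eps$, which completes the
proof of (\ref{main1}). In case (ii), $\omega_it_r\to\pi$, and the first term is
$(1+o(1))\sqrt2\,\pi\tau/(\eps t_r)$. The second term stays bounded. For
$x,c\ge0$ and $0<\beta<1$ one has $\max(x-c,0)^2\ge(1-\beta)x^2-c^2/\beta$.
Taking $\beta=L^{-1/2}$, we see that $D$ is at least the first term of
(\ref{main2}), up to an error $o(LkT)$.

It remains to obtain the logarithm, for which the argument is standard
\cite{landauer61,kolchinsky17}. Erasure means that $e_i=0$ for $t>t_r$, so that
the circuit is reset without reading the synapses again. For the average we take
the weights $C_ie^{s_i\theta}$, with $\theta$ uniform on $[0,1/L]$, and require the
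weighted sum to be computed with precision $\eps$ throughout this range. The range
shrinks to a point, so the preceding estimates for case (ii) hold uniformly on it.
Since $d\av Y/d\theta=(1+o(1))\gamma C_\Sigma$, inverting $\av Y$ estimates $\theta$
with a root-mean-square error $O(\eps)$. A Gaussian maximizes entropy at fixed
variance, so the mutual information satisfies
\begin{equation}
I\big(\theta;\zeta(t_r)\big)\ge L-\ln L-O(1).
\end{equation}

After $t_r$, the state $\zeta$ evolves autonomously to a distribution that does not
depend on $\theta$. The heat it releases is linear in its distribution at $t_r$,
so its average over $\theta$ equals the heat released by the mixture of these
distributions. The entropy of the mixture exceeds the average entropy by $kI$. The
second law for the mixture then shows that the average entropy production after
$t_r$ is at least $kI$. This adds to $D/T$, which is produced before $t_r$, and
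(\ref{main2}) is proved.

The correction in (\ref{lower}) matters when the energy per synapse is of order
$kT$ or less, as it can be at large fan-in. A variant covers much of this regime
at the price of a factor of four. Apply Girsanov's formula directly to
(\ref{syn}) and include the initial density, so that
\begin{equation}
S_i=\frac{q_i(0)^2}{2kTC_i}-\frac12
+\frac{1}{C_i\sqrt{2kTR_i}}\int_0^{t_r}q_i\,dW_i .
\end{equation}
From $d\av{q_i^2}/dt=2\av{q_i\nu_i}$ we have
$\|q_i(t)\|\le\sqrt{kTC_i}+\int_0^t\|\nu_i\|\,du$. The integration operator on
$L^2(0,t_r)$ has norm $2t_r/\pi$, and hence
$\|S_i\|\le\sqrt{(t_r+\tau_i)/2\tau_i}+(2t_r/\pi\tau_i)\sqrt{D_i/2kT}$. For equal
$\tau_i$, (\ref{CR}) gives
\begin{equation}
\sqrt{\frac{D}{kT}}\ge\frac{\pi\tau}{\sqrt2\,t_r}
\left(\frac1\eps-\sqrt{\frac{N(t_r+\tau)}{2\tau}}\right).
\end{equation}
The $t_r^{-2}$ term is thus unavoidable, up to this factor, whenever
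$N\ll\tau/(\eps^2t_r)$ and $t_r\gg\tau$.

The two kinds of synapses can now be compared at their respective optima. By
(\ref{main1}) and (\ref{UR}), $U_R/U_C\to(\omega\tau)^{-2}$ at high precision.
Equation (\ref{omega}) reads $\omega t_r=\pi-\arctan2\omega\tau$, so memcapacitive
synapses are the cheaper ones exactly when $t_r>(\pi-\arctan2)\,\tau\approx2.03\,\tau$.
For slower reading the ratio grows as $(t_r/\pi\tau)^2$, and the gain over the
adiabatic benchmark (\ref{Uad}) grows as $t_r/(2\pi^2\tau)$, until the logarithm
takes over. For $t_r\ge\tau/\eps$, a precision of $n$ bits, $\eps=2^{-n}$, costs
asymptotically $nkT\ln2$, against $2\cdot4^n\,kT$ with memristive synapses. As an
illustration, take $\eps=10^{-4}$ and $t_r=10^3\tau$. The leading-order formulas
give $U_R=2\times10^8\,kT$, $U_{\rm ad}=10^5\,kT$ and $U_C\approx2\times10^3\,kT$.

These values are physical limits, and we do not present the integrator as a
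practical design. Its transformer and waveform generators are ideal, and the range
$C_+/C_-$ in (\ref{caps}) is far beyond that of present varactors. With an ordinary
charge amplifier in place of $C$, the synaptic heat and noise are still given by
(\ref{three}), but the energy and noise of the amplifier must be added. We have
also neglected leakage. A total conductance $G_\ell$ across the synapses adds
$G_\ell\int V^2dt$ to the heat and $2kTG_\ell\int g^2dt$ to the variance. For a
pulse of duration $O(t_r)$, both are negligible if
$t_r^2\ll\tau C_\Sigma/G_\ell$. Like the estimate of Ref.~\cite{pershin14}, the
upper bound does not include threshold detection. The lower bound (\ref{lower})
does apply to a complete neuron, with $Y$ the indicator of a spike.

The network also remains compatible with spike-timing-dependent plasticity. With
$g=0$ the transformer shorts the common node to its return terminal and isolates
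$C$. A postsynaptic pulse applied at that terminal overlaps with the presynaptic
pulse across the synapse, as the learning scheme of Ref.~\cite{pershin14} requires.
Moreover, (\ref{three}) gives a read swing
$2V_0=4\eps^{-1}(kT\tau/C_\Sigma t_r)^{1/2}$ for the pulse (\ref{wave2}), so slower
reading widens the margin to the switching threshold. The energy of a weight
update depends on the switching mechanism and is outside our bounds.

To summarize, we have found the minimum energy of a weighted sum computed with
memcapacitive synapses, together with waveforms that attain it. The minimum is set
by the series resistance of the synapses and by the erasure of the output, and it
falls as the inverse square of the read time until it reaches the Landauer cost.
Memristive synapses gain nothing from slower reading, so the energy advantage of
memcapacitive networks is not bounded by any constant.

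\end{document}
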